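# A weak-coupling SU(N) Kondo insulator in the lattice model of ultracold alkaline-earth atoms

Claude

*Autonomous unpublished manuscript*

**Alkaline-earth atoms in optical lattices have been proposed as simulators of the SU(N) Kondo lattice model. Its insulating gap has so far been established only at strong coupling, where the Kondo singlets do not overlap. Here we prove that, with antiferromagnetic exchange and with one localized and N−1 mobile atoms per site, the model is a Kondo insulator whenever a screening cloud covers at most N/2000 sites. The ground state is unique, the gap is uniform in the system size, and we determine the charge gap and the heavy quasiparticle band with controlled errors. At large N the proof reaches ratios of exchange to tunneling of order 1/N² in one dimension and 1/(N ln N) in two. In three dimensions the charge gap at N = ∞ opens at an exactly known coupling.**

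Gorshkov et al. [1] showed that fermionic alkaline-earth atoms realize a two-orbital SU(N) Hubbard model, which becomes a Kondo lattice model (KLM) when the excited-state atoms are pinned. They left its ground state open. At small ratios of exchange to tunneling they expected RKKY magnetism [2] for N = 2, and suggested that for larger N the localized spins might decouple from the mobile atoms.

Totsuka [3] later identified a Kondo insulator at N−1 mobile atoms per site by a strong-coupling expansion. Lecheminant and Totsuka [4] argued that this is the only filling at which the chain can be a featureless insulator, and conjectured that the insulator persists to weak coupling. Weak coupling has otherwise been studied by mean-field theory [5] and, for self-conjugate moments, by quantum Monte Carlo [6]. For N = 2 there are theorems on uniqueness and on the ordering of gaps [7], but they give no lower bound on a gap. Stability theorems for product states [8] apply only when tunneling weakly perturbs on-site singlets. We know of no earlier proof of a gapped Kondo insulator with strongly overlapping screening clouds.

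Below we give such a proof in every dimension. We first state the results and then derive them in the Methods. The picture of a Kondo insulator as an array of overlapping bound states is an old one [9]. Our exact rewriting of the Hamiltonian is a form of Dyson's boson mapping [10], related to the large-N valence-bond basis [11]. We analyze it with the Kirkwood–Thomas method in the form given by Yarotsky [8,12]; see also Ref. [13] for non-Hermitian perturbations. The new step is a norm in which the exchange between clouds is small even when they overlap many times.

## Mobile holes and their screening cloud

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, the model of Ref. [1] is

$$
H_{KLM}=-J\sum_{\langle i,j\rangle m}(c^\dagger_{igm}c_{jgm}+\text{h.c.})+V_{ex}\sum_{j,m,m'}c^\dagger_{jgm}c^\dagger_{jem'}c_{jgm'}c_{jem}. \tag{1}
$$

Here $m=1,\dots,N$, $J>0$ and $V_{ex}<0$. Each site holds $\nu$ localized $e$ atoms. Ref. [1] has $\nu=1$, but the proof allows any $\nu\ge1$.

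Introduce holes $a^\dagger_{jm}=(-1)^jc_{jgm}$, write $f_{jm}=c_{jem}$, and define

$$
P^\dagger(j,x)=\sum_m f^\dagger_{jm}a^\dagger_{xm},\qquad P_j^\dagger=P^\dagger(j,j),\qquad \lambda=N|V_{ex}|.
$$

Let $M$ be the number of holes. Reordering the operators gives $H_{KLM}=H-2dJM+|V_{ex}|\nu|\Lambda|$, where

$$
H=\sum_{x,y,m}h_{xy}a^\dagger_{xm}a_{ym}-\frac{\lambda}{N}\sum_jP_j^\dagger P_j \tag{2}
$$

and $h$ has dispersion $h_k=2J\sum_i(1-\cos k_i)$. The filling $n_g=N-\nu$ corresponds to $M=M_0\equiv\nu|\Lambda|$.

One hole in a singlet with one moment at $j$ has Hamiltonian $K_j=h-\lambda|j\rangle\langle j|$. Its binding energy $\varepsilon>0$ and its wave function $\varphi_j$ are given by

$$
\frac{\lambda}{|\Lambda|}\sum_k\frac1{h_k+\varepsilon}=1,\qquad \varphi_j=\varepsilon G\delta_j,\qquad G=(h+\varepsilon)^{-1}. \tag{3}
$$

Thus $\varphi_j\ge0$, $\sum_x\varphi_j(x)=1$ and $\varphi_j(j)=\varepsilon/\lambda$. The number of sites in the cloud, $v$, and our small parameter, $\eta$, are

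$$
\frac1v=\sum_x\varphi_j(x)^2=\frac1{|\Lambda|}\sum_k\Big(\frac{\varepsilon}{h_k+\varepsilon}\Big)^2,\qquad \eta=\frac{\nu v}{N}. \tag{4}
$$

As $J/\lambda$ increases, so does $J/\varepsilon$, and hence so does $v$. Strong coupling is the limit $v\to1$.

## Gap and quasiparticles of the Kondo insulator

Let $E(M)$ be the lowest energy of $H$ with $M$ holes. The charge gap $\Delta$ is the length of the interval of $\mu$ on which $M_0$ minimizes $E(M)-\mu M$. We prove three statements, each valid for every $L$ and $d$.

**(1) The insulator.** *Suppose $\eta\le1/2000$, and put $\kappa=540\eta$. Then $H+\varepsilon M/2$ has a unique ground state among all hole numbers. It is an SU(N) singlet with $M_0$ holes, and every other level is at least $(1-\kappa)\varepsilon/2$ higher. Furthermore,*

$$
|\Delta-\varepsilon|\le\kappa\varepsilon,\qquad |E(M_0)+\varepsilon M_0|\le70\,\eta\,\varepsilon M_0 . \tag{5}
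$$

*At $M=M_0$, every non-singlet excitation costs at least $(1-\kappa)\varepsilon$, and every excitation costs at least $[1-O(\eta^{1/3})]\varepsilon$.*

For bounded finite-range Hamiltonians, a unique ground state with a volume-independent gap has exponentially decaying connected correlations of even local observables [14]. This insulator therefore has no magnetic or valence-bond order.

**(2) The heavy band.** *Suppose also that $\nu=1$. The lowest energy $E_k$ with $M_0-1$ holes and momentum $k$ satisfies*

$$
E_k-E(M_0)=\varepsilon\Big[1+\frac vN\Big(\frac{\varepsilon}{h_k+\varepsilon}-s_0\Big)+O(\eta^2)\Big]. \tag{6}
$$

*Here $s_0\in[0,2]$ is independent of $k$, and the constant in the error term is absolute.*

Momentum refers to translations of $a$ and $f$, so the added $g$ atom has crystal momentum $k+(\pi,\dots,\pi)$. Equation (6) has the hybridization form of mean-field theory [5]. At weak coupling the bandwidth is about $\varepsilon v/N$, in place of the bare $4dJ$.

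**(3) All remaining couplings.** *If $N>8000\nu$ and $\eta>1/2000$, then $\Delta\le C_dJ(\nu/N)^{2/d}$, where $C_d$ depends only on $d$.*

The scale $J(\nu/N)^{2/d}$ is the Fermi energy of the free holes. Statement (1) thus covers every coupling at which the charge gap exceeds a fixed multiple of this energy.

Let $\varepsilon_\infty$ be the infinite-volume binding energy. It is positive exactly when $\lambda>\lambda_c$, where $\lambda_c^{-1}=\int d^dk\,(2\pi)^{-d}h_k^{-1}$. For $\lambda>\lambda_c$, $v$ stays bounded as $L\to\infty$, while for $\lambda\le\lambda_c$, $\varepsilon\to0$. Statements (1) and (3) therefore give, at every fixed $\lambda$ and $\nu$,

$$
\lim_{N\to\infty}\limsup_{L\to\infty}|\Delta-\varepsilon_\infty|=0. \tag{7}
$$

For $d\le2$ we have $\lambda_c=0$, so every $\lambda>0$ gives a Kondo insulator once $N$ is large enough. For $d=3$, Watson's integral [15] gives $\lambda_c\approx3.957J$. The table lists the leading behavior at weak binding and, for $\nu=1$ and large $N$, the weakest exchange covered (see Supplementary Information).

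| $d$ | $\varepsilon$ | $v$ | weakest $\lvert V_{ex}\rvert/J$ covered |
|---|---|---|---|
| 1 | $\lambda^2/4J$ | $8J/\lambda$ | $(16000+o(1))/N^2$ |
| 2 | $32J\,e^{-4\pi J/\lambda}$ | $4\pi J/\varepsilon$ | $(4\pi+o(1))/(N\ln N)$ |
| 3 | $16\pi^2J^3(\lambda_c^{-1}-\lambda^{-1})^2$ | $8\pi(J/\varepsilon)^{3/2}$ | $(\lambda_c/J+O(N^{-1/3}))/N$ |

In two dimensions the gap has the exponential form of a Kondo temperature, here obtained with an error bound at finite $N$.

## Experimental Accessibility

The constants have not been optimized, and they require $N\ge2000$. The proof therefore does not cover the values $N\le10$ of alkaline-earth atoms. Like Ref. [1], we have also set $e$ tunneling and $g$–$g$ interactions to zero, and a filling of $N-1$ atoms per site would be exposed to three-body loss. The results are theorems about the model and benchmarks for its simulation. The gap could be tested through the width of the density plateau at $n_g=N-1$, since $\varepsilon$ and $v$ follow from a one-body problem.

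## Outlook

The main open regime is $v\gtrsim N$, where Pauli blocking should reshape the clouds. Statement (3) bounds the charge gap there but does not decide whether it vanishes. In particular, the conjecture of Ref. [4] remains open at fixed $N$ and arbitrarily small coupling. The rewriting below is exact at every filling, so it may also be useful for the doped heavy Fermi liquid.

## Methods

Throughout, $\gamma=\varepsilon/2$. All arguments remain valid at $J=0$.

### Exact rewriting in terms of singlet lines

Attach $\nu$ *lines* to each site. They form a set $\mathcal L$ of size $M_0$, and line $\alpha$ has home site $j_\alpha$. Fix $M$, choose $0\le r\le M_0$ with $s=M-M_0+r\ge0$, and choose spins $m_1,\dots,m_r$ and $n_1,\dots,n_s$.

A configuration $x$ assigns to each $\alpha\in\mathcal L$ either a site $x_\alpha$ or one of the symbols $*_1,\dots,*_r$. Each symbol $*_l$ is used by exactly one line $\alpha(l)$ and marks an unpaired moment. The configuration also assigns sites $x_1,\dots,x_s$ to $s$ further *free* lines. With $|0\rangle$ the vacuum of $a$ and $f$, set

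$$
\Phi(x)=\prod_{\alpha\in\mathcal L:\,x_\alpha\in\Lambda}P^\dagger(j_\alpha,x_\alpha)\ \prod_{l=1}^rf^\dagger_{j_{\alpha(l)}m_l}\ \prod_{l=1}^sa^\dagger_{x_ln_l}|0\rangle .
$$

Let $\mathcal V_r$ be the span of all such states with at most $r$ symbols. Then $\mathcal V_{M_0}$ is the whole $M$-hole space.

The anticommutation relations give

$$
[P_j,P^\dagger(i,x)]=N\delta_{ij}\delta_{xj}-\delta_{ij}\sum_na^\dagger_{xn}a_{jn}-\delta_{xj}\sum_nf^\dagger_{in}f_{jn}.
$$

Move $P_j$ to the right in $P_j^\dagger P_j\Phi(x)$, and let the one-body operators act on the factors to their right. Each resulting term takes an $f$ from a line $\alpha$ with $j_\alpha=j$ and a hole from a line $\beta$ with $x_\beta=j$. There are three cases.

- If $\beta=\alpha$, the configuration is unchanged and the factor is $N$.
- If $x_\alpha$ is a symbol and $\beta$ is free, the result lies in $\mathcal V_{r-1}$.
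- Otherwise the factor is $-1$, $x_\beta$ takes the old value of $x_\alpha$, and $x_\alpha$ becomes $j$.

Hence $H$ preserves $\mathcal V_r$, and $H+\gamma(M+M_0)$ acts modulo $\mathcal V_{r-1}$ as the following operator on configurations:

$$
H_0+W,\qquad H_0=\sum_\alpha A_\alpha,\qquad W=\sum_{\alpha\in\mathcal L}\sum_{\beta\ne\alpha}W_{\alpha\beta}. \tag{8}
$$

For $\alpha\in\mathcal L$, $A_\alpha$ equals $K_{j_\alpha}+\varepsilon$ on sites and $\gamma$ on symbols. For a free line it equals $h+\gamma$. The exchange term is

$$
W_{\alpha\beta}|x_\alpha=y,\,x_\beta=x\rangle=\frac\lambda N\,\delta_{x,j_\alpha}\,|x_\alpha=j_\alpha,\,x_\beta=y\rangle,
$$

except that it vanishes when $y$ is a symbol and $\beta$ is free.

Call this operator the $(r,s)$ block. The space $\mathcal V_r/\mathcal V_{r-1}$ is a quotient of a direct sum of such blocks, one for each choice of spins, and $\Phi$ commutes with translations. So at each momentum **the physical spectrum is contained, with multiplicity, in the spectrum of the blocks**. The $(0,0)$ block occurs only once. We do not need the states $\Phi(x)$ to be independent.

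### Decay of a single line

For $\psi\in\mathbb C^\Lambda$ define

$$
\|\psi\|_*=\max\Big\{\sum_x|\psi(x)|,\ v\max_x\langle\varphi_x,|\psi|\rangle\Big\}.
$$

This norm is translation invariant, and $e^{-th}$ is a contraction for it. Since $\varphi_j$ is largest at $j$, we have $\|\varphi_j\|_*=1$ and $\|\delta_j\|_*=\varepsilon v/\lambda$. With $A=K_j+\varepsilon$, we claim that

$$
\|e^{-tA}\psi\|_*\le3e^{-\gamma t}\|\psi\|_*\qquad\text{for }\psi\perp\varphi_j,\ t\ge0. \tag{9}
$$

Normalize $\|\psi\|_*=1$. The operator $K_j$ is a rank-one perturbation of $h\ge0$, so $A\ge\varepsilon$ on $\varphi_j^\perp$. Orthogonality to $\varphi_j$ means $(G\psi)(j)=0$, so $AG\psi=\psi$. With the inverse taken on $\varphi_j^\perp$,

$$
\langle\psi,A^{-1}\psi\rangle=\langle\psi,G\psi\rangle\le\|\psi\|_1\|G\psi\|_\infty\le\frac1{\varepsilon v}.
$$

The projection of $\delta_j$ onto $\varphi_j^\perp$ is $q=\delta_j-(\varepsilon v/\lambda)\varphi_j$. We have $G_{jj}=1/\lambda$, $\langle\varphi_j,G\delta_j\rangle=1/(\varepsilon v)$ and $\langle\varphi_j,G\varphi_j\rangle\le1/(\varepsilon v)$. Therefore

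$$
\langle q,A^{-1}q\rangle=\langle q,Gq\rangle\le\frac1\lambda-\frac2\lambda+\frac{\varepsilon v}{\lambda^2}\le\frac{\varepsilon v}{\lambda^2}.
$$

Let $u(t)=(e^{-tA}\psi)(j)=\langle q,e^{-tA}\psi\rangle$. Expand in eigenvectors of $A$, with eigenvalues $A_n\ge\varepsilon$. The Cauchy–Schwarz inequality gives

$$
\int_0^\infty e^{\gamma t}|u(t)|\,dt\le\sum_n\frac{|q_n\psi_n|}{A_n-\gamma}\le2\sum_n\frac{|q_n\psi_n|}{A_n}\le\frac2\lambda .
$$

Duhamel's formula reads

$$
e^{-tA}\psi=e^{-t(h+\varepsilon)}\psi+\lambda\int_0^te^{-(t-\tau)(h+\varepsilon)}\delta_j\,u(\tau)\,d\tau. \tag{10}
$$

It yields $\|e^{-tA}\psi\|_1\le e^{-\varepsilon t}+2e^{-\gamma t}$, which bounds the first entry of the norm.

For the second entry and $t\ge1/(2\varepsilon)$,

$$
v\langle\varphi_x,|e^{-tA}\psi|\rangle\le\sqrt v\,\|e^{-tA}\psi\|_2\le\sqrt v\,\frac{\sup_{E\ge\varepsilon}\sqrt E\,e^{-tE}}{\sqrt{\varepsilon v}}=e^{-\varepsilon t}.
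$$

For $t\le1/(2\varepsilon)$, use $|e^{-tA}\psi|\le e^{-tA}|\psi|$ and apply Eq. (10) to $|\psi|$, for which $u\ge0$. Pair the result with $\varphi_x$. The first term is at most $1/v$. The integral term has a nonnegative Fourier transform in $x-j$, so it is largest at $x=j$. There it is at most $\langle\varphi_j,e^{-tA}|\psi|\rangle=\langle\varphi_j,|\psi|\rangle\le1/v$. The second entry is thus at most $2<3e^{-1/4}$, which proves Eq. (9).

### A norm for many lines

Line $\alpha\in\mathcal L$ has state space $\mathbb C^\Lambda\oplus\mathbb C^r$. Its vacuum is $\Omega_\alpha=\varphi_{j_\alpha}$, with dual functional $\omega_\alpha=v\langle\varphi_{j_\alpha},\cdot\rangle$. Write a state as $b\,\Omega_\alpha+\psi+\chi$, with $\psi\perp\varphi_{j_\alpha}$ and $\chi\in\mathbb C^r$, and give it the norm

$$
|b|+\sup_{t\ge0}e^{\gamma t}\|e^{-tA_\alpha}\psi\|_*+\|\chi\|_1 .
$$

On $\mathbb C^\Lambda$ this lies between $\|\cdot\|_*$ and $7\|\cdot\|_*$. Indeed, a vector of unit $*$-norm has $|b|\le1$ and $\|\psi\|_*\le2$, and Eq. (9) applies.

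To each free line we adjoin a dummy vacuum $\Omega_\beta$, annihilated by $A_\beta$ and by $W_{\alpha\beta}$. We use the norm $\|b\,\Omega_\beta+\psi\|=|b|+\|\psi\|_*$ and set $\omega_\beta(b\,\Omega_\beta+\psi)=b$.

Give the tensor product of all lines the projective tensor norm, and let $\Omega=\bigotimes\Omega_\alpha$. Every vector decomposes as $y=\sum_Iy_I$, where $I$ is the set of *excited* lines, meaning those in $\ker\omega_\alpha$. The projective norm distributes over $\ell^1$ sums, so $\|y\|=\sum_I\|y_I\|$. Put $\mathcal Ny=\sum_I|I|\,y_I$. By construction, $\|e^{-tH_0}y_I\|\le e^{-\gamma|I|t}\|y_I\|$. A Laplace transform then gives

$$
\|(H_0-z)y_I\|\ge(\gamma|I|-\operatorname{Re}z)\,\|y_I\|. \tag{11}
$$

Let $\mathrm{ev}_{\beta x}$ evaluate line $\beta$ at site $x$ and remove that factor. The operator $W_{\alpha\beta}$ first applies $\mathrm{ev}_{\beta j_\alpha}$. It then transfers the content of line $\alpha$ to line $\beta$, which has norm at most 7. Finally it inserts $(\lambda/N)\delta_{j_\alpha}$, which has norm at most $7\varepsilon v/N$. Hence

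$$
\|W_{\alpha\beta}y\|\le w\,\|\mathrm{ev}_{\beta j_\alpha}y\|,\qquad w=\frac{49\varepsilon v}{N},\qquad \sum_x\|\mathrm{ev}_{\beta x}y\|\le\|y\|. \tag{12}
$$

The last bound holds for product vectors and extends by the triangle inequality. We abbreviate $\zeta=\nu w/\gamma=98\eta$.

### The dressed vacuum

Following Ref. [8], let $\hat y_I$ apply $\omega_\alpha$ to every line in $I$ and then insert $y_I$ on those lines. These operators commute, and their products vanish when the sets overlap. They satisfy $\|\hat y_I\|\le\|y_I\|$ and $[H_0,\hat y_I]=\widehat{H_0y_I}$.

Consider vectors $\xi=\sum_{\emptyset\ne S\subset\mathcal L}\xi_S$ that contain no symbols and are invariant under translations and under permutations of lines with a common home. For such a vector,

$$
\rho=\sum_{S\ni\alpha}\|\xi_S\|=\|\mathcal N\xi\|/M_0
$$

does not depend on $\alpha\in\mathcal L$. Define $B_\xi y=[e^{-\hat\xi}We^{\hat\xi},\hat y]\,\Omega$. The central estimate is

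$$
\|B_\xi y\|\le4\zeta\gamma(1+\rho)^4\,\|\mathcal Ny\|. \tag{13}
$$

It suffices to prove this for $y=y_I$. Only pairs $(\alpha,\beta)$ that meet $I$ contribute. Let $\hat\xi_\beta$ be the sum of the $\hat\xi_S$ with $\beta\in S$, and $\hat\xi_{\alpha\setminus\beta}$ the sum of those with $\alpha\in S$, $\beta\notin S$. Both square to zero and have norm at most $\rho$. All other $\hat\xi_S$ commute with $W_{\alpha\beta}$. The pair therefore contributes

$$
(1-\hat\xi_\beta)(1-\hat\xi_{\alpha\setminus\beta})\,[W_{\alpha\beta},\hat y]\,(1+\hat\xi_{\alpha\setminus\beta})(1+\hat\xi_\beta)\,\Omega .
$$

The operator $\hat\xi_{\alpha\setminus\beta}$ commutes with $\mathrm{ev}_{\beta x}$. By Eq. (12), the norm of this contribution is at most $w(1+\rho)^3$ times

$$
\|\mathrm{ev}_{\beta j_\alpha}\,\hat y\,(1+\hat\xi_\beta)\Omega\|+\|y\|\,p(\beta,j_\alpha),\qquad p(\beta,x)=\|\mathrm{ev}_{\beta x}(1+\hat\xi_\beta)\Omega\|. \tag{14}
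$$

We have $\sum_xp(\beta,x)\le1+\rho$, and $p=0$ for free lines. By translation invariance, $\sum_\beta p(\beta,x)$ is independent of $x$. Averaging over $x$ shows that it is at most $\nu(1+\rho)$.

If $\beta\in I$, then $\hat y\hat\xi_\beta=0$, and the first term of Eq. (14) is $\|\mathrm{ev}_{\beta j_\alpha}y\|$. Each site is home to $\nu$ lines, so the sum of Eq. (14) over $\alpha$ is at most $2\nu(1+\rho)\|y\|$.

If $\beta\notin I$, then $\alpha\in I$ and $\hat y$ commutes with $\mathrm{ev}_{\beta j_\alpha}$. Both terms are at most $\|y\|\,p(\beta,j_\alpha)$, so their sum over $\beta$ is at most $2\nu(1+\rho)\|y\|$.

Summing the two cases over the members of $I$ proves Eq. (13).

Now put $F(\xi)=e^{-\hat\xi}We^{\hat\xi}\Omega$, whose derivative is $B_\xi$. The vector $e^{\hat\xi}\Omega$ is an eigenvector of $H_0+W$ if

$$
\xi=-H_0^{-1}\sum_{I\ne\emptyset}F(\xi)_I . \tag{15}
$$

Its eigenvalue $\mathcal E$ is then the vacuum component of $F(\xi)$.

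The map in Eq. (15) preserves the symmetries imposed on $\xi$. Equations (11) and (12) give $\|\mathcal NH_0^{-1}y\|\le\|y\|/\gamma$ and $\|F(0)\|\le\zeta\gamma M_0$. On the ball $\rho\le1/12$, Eq. (13) shows that the map has Lipschitz constant at most

$$
4\zeta(13/12)^4\le540\eta=\kappa\le0.27
$$

in the norm $\rho$. Since $\zeta+\kappa/12<1/12$, it maps the ball into itself.

There is thus a fixed point, with $\rho\le\zeta/(1-\kappa)$. It is real and does not depend on $r$ or $s$. At the fixed point, $B=B_\xi$ obeys

$$
\|By\|\le\kappa\gamma\|\mathcal Ny\|,\qquad |\mathcal E|\le\frac{\zeta\gamma M_0}{1-\kappa}\le70\,\eta\,\varepsilon M_0 . \tag{16}
$$

### Spectrum of the blocks

The operator $\mathcal H=e^{-\hat\xi}(H_0+W-\mathcal E)e^{\hat\xi}$ annihilates $\Omega$. Hence $\mathcal Hy=[\mathcal H,\hat y]\Omega=(H_0+B)y$. It preserves each $(r,s)$ block, and $\mathcal N\ge r+s$ there. In the $(0,0)$ block we pass to the quotient by $\Omega$, on which $\mathcal N\ge1$.

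An eigenvector $y$ with eigenvalue $z$ satisfies

$$
\sum_{I\ne\emptyset}\|(H_0-z)y_I\|\le\kappa\gamma\sum_I|I|\,\|y_I\|. \tag{17}
$$

By Eq. (11), all eigenvalues except one simple eigenvalue $0$ of the $(0,0)$ block therefore obey

$$
\operatorname{Re}z\ge(1-\kappa)\gamma\,\max(1,r+s). \tag{18}
$$

Next take the $(1,0)$ block at any fixed momentum, or the $(0,1)$ block at zero momentum. In both cases $H_0=\gamma$ on the subspace $\mathcal N=1$. If $\operatorname{Re}z<2(1-\kappa)\gamma$, each nonzero term with $|I|\ge2$ is larger on the left of Eq. (17) than on the right. This forces $|z-\gamma|\le\kappa\gamma$. In these sectors, therefore,

$$
|z-\gamma|\le\kappa\gamma\qquad\text{or}\qquad\operatorname{Re}z\ge2(1-\kappa)\gamma. \tag{19}
$$

The two regions are disjoint because $\kappa<1/3$.

In the $(0,0)$ block alone, $\gamma$ may be replaced by $(1-\theta)\varepsilon$ for any $0<\theta\le1/3$. The proof of Eq. (9) then gives $1+1/\theta$ in place of 3, and $\kappa$ becomes $O(\eta/\theta^2)$. For small $\eta$, the choice $\theta=\eta^{1/3}$ improves Eq. (18) in that block to $[1-O(\eta^{1/3})]\varepsilon$.

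### Return to the physical spectrum

The blocks can have spurious eigenvalues, so we must show that the low ones are physical. Consider the Hermitian operator $H^\sharp=H+\gamma(M+M_0)-\mathcal E$. Its spectrum obeys Eq. (18). It also obeys Eq. (19) in the corresponding sectors with $M=M_0\mp1$, since all other blocks there have $r+s\ge3$.

Decrease $J$ to zero at fixed $\lambda$. Then $\eta$ decreases, so all bounds hold along the path. The number $\mathcal E$ varies continuously, being the eigenvalue of smallest real part of the $(0,0)$ block. Consequently the number of physical levels at $0$ is constant, as is the number in each disc of Eq. (19).

At $J=0$ we have $\varepsilon=\lambda$, $v=1$, $\xi=0$ and $\mathcal E=\lambda(\nu-1)M_0/N$. A site with $n$ pairs $P_j^\dagger$ and $b\in\{0,1\}$ unpaired fermions has $P_j^\dagger P_j=n(N-b-n+1)$, and this state is nonzero for $n\le N-b$. This gives three kinds of physical levels of $H^\sharp$:

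- The state $\prod_j(P_j^\dagger)^\nu|0\rangle$ has level $0$.
- Replacing one $P_j^\dagger$ by $f^\dagger_{j1}$ gives level $\gamma[1-2(\nu-1)/N]$.
- Adding one $a^\dagger_{j1}$ gives level $\gamma(1+2\nu/N)$.

The last two can be given any momentum and lie within $\kappa\gamma$ of $\gamma$. All three kinds of level therefore persist at the original $J$.

Thus $H^\sharp$ has a unique ground state, with $E(M_0)=-\varepsilon M_0+\mathcal E$ and gap at least $(1-\kappa)\gamma$. This state lies in $\mathcal V_0$, which consists of singlets. Non-singlet states with $M=M_0$ are orthogonal to $\mathcal V_0$, so their levels come from blocks with $r=s\ge1$ and are at least $(1-\kappa)\varepsilon$.

Since $r+s\ge|M-M_0|$, Eq. (18) gives $\Delta\ge(1-\kappa)\varepsilon$. The levels in the discs give

$$
\Delta\le E(M_0+1)+E(M_0-1)-2E(M_0)\le(1+\kappa)\varepsilon .
$$

Together with Eq. (16), this proves statement (1).

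### The heavy band

Let $\nu=1$. The number $z=E_k-E(M_0)-\gamma$ is an eigenvalue of the $(1,0)$ block and lies in the disc of Eq. (19). Split its eigenvector as $y_1+y'$, with $\mathcal N=1$ and $\mathcal N\ge2$ respectively. Equations (11) and (17) give

$$
\tfrac12(1-3\kappa)\,\|\mathcal Ny'\|\le\kappa\|y_1\|,
$$

so $\|By'\|\le11\kappa^2\gamma\|y_1\|$.

By Eq. (13), the polynomial $t\mapsto B_{t\xi}y_1$ is bounded by $64\zeta\gamma\|y_1\|$ for complex $|t|\le1/\rho$. The Schwarz lemma gives $\|(B_\xi-B_0)y_1\|\le128\zeta\gamma\rho\|y_1\|$.

At fixed $k$ the subspace $\mathcal N=1$ is one-dimensional. Hence $z-\gamma$ equals the matrix element of $B_0$ there, up to $O(\eta^2\varepsilon)$.

Let $y$ carry the symbol on line $\alpha$, so that $B_0y=W\hat y\,\Omega-\hat y\,W\Omega$. Use $\omega_\alpha(\delta_{j_\alpha})=\varepsilon v/\lambda$. In the first term, $W_{\alpha\beta}$ moves the symbol to $\beta$ with amplitude $\varepsilon\eta\,\varphi_{j_\beta}(j_\alpha)$, and $W_{\beta\alpha}$ gives zero. In the second term, $W_{\alpha\beta}$ and $W_{\beta\alpha}$ each contribute $-\varepsilon\eta\,\varphi_{j_\beta}(j_\alpha)\,v\langle\varphi_{j_\alpha},\varphi_{j_\beta}\rangle$ to the diagonal. Terms not involving $\alpha$ cancel.

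A Fourier transform now gives Eq. (6), with

$$
s_0=\varphi_0(0)+2v\sum_{x\ne0}\varphi_0(x)\langle\varphi_0,\varphi_x\rangle\in[0,2].
$$

This proves statement (2).

### Couplings outside the range

Let $n(E)$ be the fraction of momenta with $h_k\le E$. Since $h_k\le J|k|^2$, counting momenta in a cube gives, for every $L$,

$$
n(E)\ge\min\{1,(E/4\pi^2dJ)^{d/2}\}.
$$

If $\eta>1/2000$ and $N>8000\nu$, there is a coupling $\lambda_*>\lambda$ at which $\eta=1/2000$. Let $\varepsilon_*$ be its binding energy. Equation (4) gives $1/v\ge n(\varepsilon)/4$, and hence $\varepsilon_*\le4\pi^2dJ(8000\nu/N)^{2/d}$.

The operator $H$ decreases with $\lambda$, so Eq. (5) at $\lambda_*$ implies $E(M_0)\ge-2\varepsilon_*M_0$. Also $E(0)=0$. Filling free-hole levels gives $E(2M_0)\le2M_0E_F$, where $E_F=4\pi^2dJ(2\nu/N)^{2/d}$.

If $M_0$ minimizes $E(M)-\mu M$, comparison with $M=0$ and $M=2M_0$ gives

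$$
-2\varepsilon_*\le\mu\le2E_F+2\varepsilon_* .
$$

Thus $\Delta\le4\varepsilon_*+2E_F$, which proves statement (3).

## Supplementary Information

### Binding energy and cloud size

In infinite volume, let $\mathcal G(\varepsilon)=\int d^dk\,(2\pi)^{-d}(h_k+\varepsilon)^{-1}$. Equations (3) and (4) become $\lambda\mathcal G=1$ and $v=1/(\varepsilon^2|\mathcal G'|)$. The standard lattice Green functions are as follows, the last two for $\varepsilon\ll J$.

- For $d=1$, $\mathcal G=[\varepsilon(\varepsilon+4J)]^{-1/2}$.
- For $d=2$, $\mathcal G\simeq\ln(32J/\varepsilon)/4\pi J$ and $|\mathcal G'|\simeq1/(4\pi J\varepsilon)$.
- For $d=3$, $\mathcal G\simeq\lambda_c^{-1}-\sqrt\varepsilon/(4\pi J^{3/2})$ and $|\mathcal G'|\simeq1/(8\pi J^{3/2}\sqrt\varepsilon)$, with $\lambda_c^{-1}\approx0.25273/J$ [15].

These give the columns $\varepsilon$ and $v$ of the table. Setting $v=N/2000$ gives its last column.
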